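# Double Dispersion Relations to All Orders for Compton Scattering Sum Rules

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

QCD sum rules for Compton scattering need a dispersion relation in two hadron virtualities at physical energy. Its region of validity has been calculated for one-loop diagrams, and the factorization of its imaginary part has been studied at two loops. We show that, at fixed center of mass angle and for real photons, the relation follows from causality and the spectrum condition. It holds for the exact correlator of a local theory with a mass gap, and for every massive Feynman diagram, planar or not. The region of analyticity is the product of two explicit cut discs, and no larger region of this form is valid for all masses. The same region applies to the massless limit of ultraviolet convergent scalar diagrams with any number of loops. The imaginary part factorizes to all orders and obeys a double dispersion relation with no bound on the virtualities. A closed formula for a multiloop family shows that the real parts are not, in general, power suppressed.

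## 1. Introduction

The sum rule method [1] describes a form factor through a double dispersion relation in the virtualities $s_1,s_2$ of two interpolating currents [2]. Corianò, Radyushkin and Sterman extended it to Compton scattering [3]. Because of the $u$-channel cut, they closed the contours at $|s_i|=(s+t)/4$. They supported this choice with a perturbative argument based on the reduced diagrams of Coleman and Norton [4]. That criterion concerns real momenta, whereas on the contours both virtualities are complex.

Corianò [5] then located the singularities of the one-loop spectral densities, with masses and with the insertions that describe power corrections [6]. For two-loop scalar diagrams he found that the imaginary parts factorize. He also argued that the real parts are smaller by powers of the momentum transfer.

Applications have kept the contour of ref. [3] (see [7]). Radiative corrections are known for the form factor [8], and multiple cuts have been related to sequential discontinuities at higher loop orders [9]. These results do not give a complex domain for the Compton correlator, and we know of no proof of one for general diagrams.

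The difficulty is that $s_1$ and $s_2$ must enter the lower half plane while $s$ stays above its own cut. The Feynman parameter denominator can then vanish. We avoid this problem by fixing the center of mass angle $\theta$ in place of $t$. A change of $s_i$ then moves one photon momentum along its own light ray, where causality controls the continuation. The amplitude at the pion pole is the same for both choices.

We find analyticity when each virtuality lies in the disc

$$
\mathbb D=\left\{z:\ \left|\cos^2\tfrac\theta2+\frac zs\,\sin^2\tfrac\theta2\right|<\cos\tfrac\theta2\right\},
\tag{1}
$$

cut along the spectrum of the interpolating current.

The tools are classical. Analyticity in a photon frequency goes back to ref. [10], and the continuation of absorptive parts in external masses to ref. [11]. We use retarded products in the manner of Bros, Epstein and Glaser [12] (see also [13]), and the flat tube theorem of Malgrange and Zerner [14]. The new results are the fixed-angle relation for the full correlator, its optimal domain, and its survival for real photons and vanishing masses.

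Section 2 states the assumptions and section 3 proves the main result. Section 4 treats power corrections and the massless limit, and section 5 the imaginary and real parts. Section 6 concludes. Four appendices contain the technical steps.

## 2. Spectral densities at fixed angle

Let $\eta$ be the interpolating current and $J$ the electromagnetic current, with indices suppressed. We write

$$
A=\eta^\dagger(x_A),\qquad B=J(x_B),\qquad C=J(x_C),\qquad D=\eta(x_D).
$$

These operators inject the momenta $p_1,q_1,-q_2,-p_2$. We set $P=p_1+q_1=p_2+q_2$ and

$$
s=P^2,\qquad t=(q_1-q_2)^2,\qquad u=(p_1-q_2)^2,\qquad s_i=p_i^2 .
$$

For a product $X$ of the four operators, $\langle X\rangle$ denotes the Fourier transform of its vacuum expectation value in the relative coordinates, with the factor

$$
\exp\{-iP\cdot(x_A-x_D)-iq_1\cdot(x_B-x_A)-iq_2\cdot(x_D-x_C)\}.
\tag{2}
$$

Let $\bar V_+$ be the closed forward cone. We assume:

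**(a)** Vacuum expectation values of products of time-ordered products are translation invariant tempered distributions.

**(b)** Inside them, $T(XY)=T(X)T(Y)$ if, in some frame, all points of $X$ are later than all points of $Y$.

**(c)** At each division between two factors, the momentum injected on the right lies in $\bar V_+$. If $J$ stands alone at either end, its momentum obeys $q^2\ge M^2>0$. If $\eta$ or $\eta^\dagger$ does, its virtuality lies in a closed set $\Sigma\subset[0,\infty)$.

For QCD these are the usual postulates, with $M=2m_\pi$ and $\Sigma=\{m_\pi^2\}\cup[9m_\pi^2,\infty)$.

They also hold for each renormalized connected diagram with positive masses. Give each line its own free field and each internal vertex its own coupling, so that the diagram is one coefficient of a perturbative series. Properties (a) and (b) then follow from the Epstein–Glaser construction, whose adiabatic limit exists for massive fields [15]. Property (c) holds because every line crossing a division carries a momentum on its positive mass shell [15,16].

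For real photons put $q_i=\omega_ie_i$, with $e_1,e_2$ fixed future null vectors. Then

$$
s_i=s-2\omega_i\,e_i\cdot P,\qquad
\sigma\equiv\sin^2\frac\theta2=\frac{s\;e_1\cdot e_2}{2\,(e_1\cdot P)(e_2\cdot P)} .
\tag{3}
$$

Thus $\omega_i$ varies $s_i$ at fixed $s$ and $\theta$. We take $P$ future timelike and $0<\theta<\pi$. With $c=\cos(\theta/2)$,

$$
t=-\frac\sigma s(s-s_1)(s-s_2),\qquad
u=\frac s\sigma\,(v_1v_2-c^2),\qquad v_i=c^2+\frac{\sigma s_i}{s}.
\tag{4}
$$

The disc (1) is $|v_i|<c$, and its real diameter is

$$
-\frac{sc}{1-c}<s_i<\frac{sc}{1+c}.
\tag{5}
$$

When both virtualities lie on this diameter, $t<0$ and $u<0$.

Correlators are distributions in $P$, that is, in $s$ and $\theta$. Analyticity will always be understood in the variables $\omega_i$, after smearing $P$ over a sufficiently small neighborhood. The polarization vectors and the projector of ref. [3] depend only on $P,e_1,e_2$, so they add no singularities.

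We define four distributions, the first being the correlator itself:

$$
\begin{aligned}
F_{++}&=i^3\langle T(ABCD)\rangle,\\
F_{-+}&=F_{++}-i^3\langle T(BCD)\,A\rangle,\\
F_{+-}&=F_{++}-i^3\langle D\,T(ABC)\rangle,\\
F_{--}&=F_{-+}+F_{+-}-F_{++}+i^3\langle D\,T(BC)\,A\rangle .
\end{aligned}
\tag{6}
$$

Once they are known to be boundary values of one function, its double spectral density is

$$
\rho=\frac{F_{++}-F_{+-}-F_{-+}+F_{--}}{(2\pi i)^2}
=\frac{i}{4\pi^2}\langle D\,T(BC)\,A\rangle .
\tag{7}
$$

The coefficient of $\delta(s_1-m_\pi^2)\delta(s_2-m_\pi^2)$ in (7) is the pion Compton amplitude times the couplings of $\eta$ to the pion.

## 3. Massive correlators to all orders

We prove two facts under assumptions (a)–(c).

**1)** *The distributions (6) can be restricted to real photons. On the diameter (5) they are the boundary values $F(s_1+i\epsilon_10,\,s_2+i\epsilon_20)$, $\epsilon_i=\pm$, of one function holomorphic in $(\mathbb D\setminus\Sigma)^2$. Near the cuts this function grows at most as an inverse power of $\mathrm{Im}\,s_i$.*

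**2)** *No larger connected open set, symmetric under complex conjugation, can replace $\mathbb D$ for all diagrams and masses.*

The proof of 1) has four steps.

**The allowed cuts.** Let $\mathcal O$ be the open set of real momenta where $P$ is future timelike and

$$
t<0,\qquad u<0,\qquad q_i^2<M^2,\qquad -p_i\notin\bar V_+ .
$$

It contains the real photon configurations obeying (5). By (c), a product vanishes in $\mathcal O$ if the set of operators to the right of some division is

- $B$, $C$, $ACD$ or $ABD$, since one current $J$ then stands alone;
- $BC$ or $AD$, since $t<0$;
- $AC$ or $BD$, since $u<0$;
- $D$, $CD$ or $BCD$, since $-p_2,-P,-p_1\notin\bar V_+$.

The only sets allowed on the right are therefore

$$
A,\qquad AB,\qquad ABC .
\tag{8}
$$

**Two causal representations.** Introduce sources with $j_C^2=j_D^2=0$, and set $S=T\,e^{j_CC+j_DD}$ and $S_X=T(X\,e^{j_CC+j_DD})$. Define

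$$
R_+=S_{AB}-S_AS^{-1}S_B,\qquad R_-=S_{AB}-S_BS^{-1}S_A .
\tag{9}
$$

Suppose that $x_B-x_A\notin\bar V_+$. In some frame $A$ is later than $B$. Choose a time slice between them that avoids the other two points, and let $S^>$ and $S^<$ contain the sources above and below it. By (b), locally,

$$
S=S^>S^<,\qquad S_A=S^>_AS^<,\qquad S_B=S^>S^<_B,\qquad S_{AB}=S^>_AS^<_B ,
$$

so $R_+=0$. The same argument applies to $R_-$ with $A$ and $B$ exchanged. Hence $R_\epsilon$ is supported in $\epsilon(x_B-x_A)\in\bar V_+$.

Let $R^{CD}_\epsilon$ and $R^C_\epsilon$ be the coefficients of $j_Cj_D$ and of $j_C$. The distributions

$$
H^{(1)}_{\epsilon+}=i^3\langle R^{CD}_\epsilon\rangle,\qquad
H^{(1)}_{\epsilon-}=i^3\langle R^{CD}_\epsilon-D\,R^C_\epsilon\rangle
\tag{10}
$$

have the same support property.

We now evaluate them in $\mathcal O$. In $S_AS^{-1}S_B$, the set to the right of $S_A$ contains $B$ but not $A$, so every term vanishes by (8). In $S_BS^{-1}S_A$, the set to the right of $S_B$ contains $A$ but not $B$, so it must be $A$ alone. The surviving terms are $T(BCD)A$ in $R_-^{CD}$ and $T(BC)A$ in $R_-^C$. Comparison with (6) gives $H^{(1)}=F$ for all four pairs of signs.

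For the outgoing pair, build $S'$ from sources for $A$ and $B$, and set

$$
\begin{aligned}
R'_+&=S'_{CD}-S'_CS'^{-1}S'_D,& R'_-&=S'_{CD}-S'_DS'^{-1}S'_C,\\
H^{(2)}_{+\epsilon}&=i^3\langle R'^{AB}_\epsilon\rangle,&
H^{(2)}_{-\epsilon}&=i^3\langle R'^{AB}_\epsilon-R'^{B}_\epsilon A\rangle .
\end{aligned}
\tag{11}
$$

These are supported in $\epsilon(x_D-x_C)\in\bar V_+$. By (8), the sets allowed on the left are $D$, $CD$ and $BCD$. Thus $S'_CS'^{-1}S'_D$ drops out, while $S'_DS'^{-1}S'_C$ leaves $D\,T(ABC)$ and $D\,T(BC)$. We obtain

$$
H^{(1)}_{\epsilon_1\epsilon_2}=F_{\epsilon_1\epsilon_2}=H^{(2)}_{\epsilon_1\epsilon_2}\qquad\text{in }\mathcal O .
\tag{12}
$$

**Joint analyticity.** Smear $P$ near a point $P_0$, and normalize $e_i\cdot P_0=s/2$. At $P_0$ we have $\omega_i=1-s_i/s$, and (5) reads

$$
\frac1{1+c}<\omega_i<\frac1{1-c}.
$$

Choose an open interval $I\ni1$ with closure in this range, and an open interval $I_0$ with closure in $I\cap\{\omega>1\}$. Complete each $e_i$ to a basis of vectors in $\bar V_+$, and write

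$$
q_i=\omega_ie_i+\sum_{a=1}^3r_{ia}e_{ia}.
\tag{13}
$$

The box $\omega_i\in I$, $|r_{ia}|<\delta$ lies in $\mathcal O$ if $\delta$ and the neighborhood of $P_0$ are small. For $\omega_i\in I_0$ we also have $p_i^2<0$. As $M\to0$ we may take $\delta$ proportional to $M^2$ and keep the neighborhood fixed.

By (2) and its support, $H^{(1)}_{\epsilon_1\epsilon_2}$ continues in any one of the four coordinates $w$ of $q_1$ to the half plane $\epsilon_1\mathrm{Im}\,w<0$. The same holds for $H^{(2)}_{\epsilon_1\epsilon_2}$, with $q_2$ and $\epsilon_2$.

Smear in $r$. By (12), the single distribution $F_{\epsilon_1\epsilon_2}$ on $I\times I$ continues separately in $\omega_1$ and in $\omega_2$. The flat tube lemma of Appendix A continues it jointly to the product $Q_{\epsilon_1\epsilon_2}$ of the half discs with diameter $I$ and $\epsilon_i\,\mathrm{Im}\,s_i>0$.

**Real photons.** Appendix B shows that these functions and their boundary values are smooth in $r$ near $r=0$. At $r=0$ it gives

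$$
|F|\le K\,\mathcal N\,\delta^{-N}d^{-N}.
\tag{14}
$$

Here $d$ is the distance to the boundary of $Q_{\epsilon_1\epsilon_2}$, and $\mathcal N$ bounds the eight distributions $H$ in a fixed tempered norm. The constants $K,N$ may change from line to line and do not depend on $\delta$.

In each term of $F_{+\epsilon}-F_{-\epsilon}$, the operator $A$ acts directly on the vacuum. This difference therefore vanishes for $s_1\notin\Sigma$. Likewise $F_{\epsilon+}=F_{\epsilon-}$ for $s_2\notin\Sigma$. The edge of the wedge theorem [17] joins the four functions across the real points outside $\Sigma$. Letting $I$ fill the diameter proves 1).

To prove 2), take the tree diagram with a $u$-channel exchange,

$$
F\propto\frac1{(m^2-s_1)(m^2-s_2)(m^2-u)} .
$$

A connected open set larger than $\mathbb D$ contains a neighborhood of a boundary point of $\mathbb D$. It therefore contains a nonreal $s_1$ with $|v_1|>c$, reached from $\mathbb D$ without crossing the real axis. For $s_2=\bar s_1$, eq. (4) gives $u=s(|v_1|^2-c^2)/\sigma>0$. Choosing $m^2$ equal to this value puts a pole there, which proves 2).

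The dispersion relation now follows from Cauchy's theorem. Take $0<\Lambda<sc/(1+c)$. Let $\gamma$ consist of the circle $|s_i|=\Lambda$ and a path around the cut $[0,\Lambda]$. For $s_1,s_2$ inside $\gamma$,

$$
F(s_1,s_2)=\oint_\gamma\oint_\gamma\ \prod_{i=1}^2\left[\frac{ds_i'}{2\pi i\,(s_i'-s_i)}\left(\frac{\Lambda-s_i'}{\Lambda-s_i}\right)^{n}\right]F(s_1',s_2').
\tag{15}
$$

The integer $n$ is chosen large enough to absorb the growth (14) where the circle meets the cut. In the same way, with the Borel weight $w(z)=(\Lambda-z)^ne^{-z/M_B^2}$, we get the exact sum rule

$$
\int_0^\Lambda\!\!\int_0^\Lambda ds_1ds_2\,w(s_1)w(s_2)\,\rho
=\oint\!\!\oint_{|s_i|=\Lambda}\frac{ds_1ds_2}{(2\pi i)^2}\,w(s_1)w(s_2)\,F .
\tag{16}
$$

For the same pion amplitude, and with $m_\pi$ neglected, the radius used in ref. [3] is $sc^2/4$. Ours is larger by the factor $4/[c(1+c)]>2$. At $s=5\ \mathrm{GeV}^2$ and $\theta=90^\circ$, the two radii are about $0.63$ and $2.07\ \mathrm{GeV}^2$. Only the second contains the usual duality interval of $0.7\ \mathrm{GeV}^2$.

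The one-loop box provides a check. Its Landau surface is [5]

$$
t\,\big\{4m^2[(s-s_1)(s-s_2)+st]-s^2t\big\}=0 .
$$

After the substitution (4), this becomes

$$
(s-s_1)^2(s-s_2)^2\,(s\sigma+4m^2c^2)=0 .
\tag{17}
$$

At fixed angle, the mass dependent bound of ref. [5] thus collapses to $s_i=s$. This lies outside $\mathbb D$ for every $m$.

## 4. Power corrections and the massless limit

The gluonic power corrections of refs. [5,6] contain higher powers of propagators. These are ordinary diagrams with two-point vertices, so section 3 applies to them at any loop order, provided the lines are massive.

The massless limit needs a separate argument, because the gap closes. Give the lines the masses $\mu_e m$, with $\mu_e>0$ fixed. Suppose that for real spacelike virtualities, as $m\to0$,

$$
F_m\sim\sum_{a,b}m^a(\ln m)^b\,F^{(a,b)}
\tag{18}
$$

to all orders, in the sense of distributions. The exponents $a$ increase to infinity, and finitely many $b$ occur for each. Appendix C proves (18) for every ultraviolet convergent scalar diagram. For other diagrams it is a hypothesis.

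We show that *every coefficient $F^{(a,b)}$ continues holomorphically to $(\mathbb D\setminus[0,\infty))^2$.* This includes the massless limit when it exists. For an infrared divergent diagram it includes the finite part and the coefficient of each mass singularity.

By dimensional analysis, the distributions $H$ at mass $m$ are rescalings of fixed tempered distributions, up to powers of $m$ and $\ln m$. Hence $\mathcal N\le Km^{-N}$. Since $\delta\propto m^2$, eq. (14) gives $|F_m|\le Km^{-N}d^{-N}$. The function $\ln|F_m|$ is plurisubharmonic and $\ln d$ is locally integrable. On each compact subset $\mathcal K$ of the cut domain we therefore have

$$
|F_m|\le Km^{-N}.
\tag{19}
$$

Let $(a,b)$ label the leading term of (18). Put $X_j=2^{ja}F_{2^{-j}}$, and let $E$ be the shift $j\to j+1$. For a large $L$ which is not one of the exponents, define

$$
Y_j=(E-1)^b\prod_{a<a'<L}(E-2^{a-a'})^{n_{a'}}\,X_j ,
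$$

where $n_{a'}$ exceeds the highest power of the logarithm at order $m^{a'}$. As distributions on $I_0\times I_0$, the $Y_j$ tend to a nonzero multiple of $F^{(a,b)}$, and

$$
Y_{j+1}-Y_j=O(2^{-j(L-a)}).
$$

By (19), the same difference is $O(2^{j(N+a)})$ on compact sets of the complex domain.

Apply the Fourier transform of Appendix A on $I_0\times I_0$ to this difference. The first estimate bounds the transform by $2^{-j(L-a)}$ times a polynomial in $k$. The second, after a contour shift, bounds it by $K2^{j(N+a)}e^{-\kappa|k|}$ with $\kappa>0$. Their geometric mean shows that the difference is $O(2^{j(N+a)-j(L+N)/2})$ on a complex ball which does not depend on $L$.

A finite chain of three-circle inequalities, as in Appendix B, extends this to

$$
|Y_{j+1}-Y_j|\le K\,2^{j(N+a)-jh(L+N)/2}\qquad\text{on }\mathcal K ,
$$

with $h>0$ independent of $L$. For large $L$ the sequence converges uniformly on $\mathcal K$, and its limit continues $F^{(a,b)}$. Subtracting this term preserves a bound of the form (19). The argument can then be repeated for each further coefficient.

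## 5. Radiative corrections

Define $\bar F$ and $\bar\rho$ by replacing $T$ with the anti-time-ordered product $\bar T$, and $i$ with $-i$ in the prefactors. The absorptive part is $\mathrm{Abs}\,X=(X-\bar X)/2i$. For scalar diagrams with real couplings it is the ordinary imaginary part. Under (a)–(c) we have two further facts.

**1)** *On the diameter (5), to all orders,*

$$
\mathrm{Abs}\,\rho=\frac1{8\pi^2}\langle DC\,BA\rangle .
\tag{20}
$$

**2)** *$\mathrm{Abs}\,F$ continues from spacelike virtualities to the whole of $(\mathbb C\setminus\Sigma)^2$, with polynomial bounds. Its double spectral density is the right side of (20).*

The first is a consequence of unitarity [18]. Insert $T(BC)+\bar T(BC)=BC+CB$ in (7). The term $\langle DBCA\rangle$ vanishes by (8), and (20) remains. With a complete set of states between $C$ and $B$, it takes the factorized form

$$
\begin{aligned}
\mathrm{Abs}\,\rho&=\frac1{8\pi^2}\sum_X(2\pi)^4\delta^4(P-P_X)\,\Psi_X(s_2,e_2)^*\,\Psi_X(s_1,e_1),\\
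\Psi_X(s_1,e_1)&=\int d^4x\,e^{-ip_1\cdot x}\langle X|J(0)\eta^\dagger(x)|0\rangle .
\end{aligned}
\tag{21}
$$

Each factor depends on one virtuality only. The two-loop five-particle cuts of ref. [5] are among the terms of this sum.

For the second fact, define

$$
\begin{aligned}
\Phi_+&=i[T(AB)-AB],&\Phi_-&=i[T(AB)-BA],\\
\Phi'_+&=i[T(CD)-CD],&\Phi'_-&=i[T(CD)-DC],
\end{aligned}
$$

and $G_{\epsilon_1\epsilon_2}=\frac12\langle\Phi'_{\epsilon_2}\Phi_{\epsilon_1}\rangle$. This distribution has both causal support properties at once. After smearing in $r$, it is holomorphic in a full product of half planes, with polynomial bounds.

The four $G$'s coincide for $\omega_i\in I_0$ and small $r$. We can thus apply Appendix B, after mapping each half plane to a disc. It restricts them to real photons and preserves the polynomial bounds.

For $q_i^2<M^2$ we have

$$
(\Phi_+-\Phi_-)|0\rangle=iBA|0\rangle,\qquad \langle0|(\Phi'_+-\Phi'_-)=i\langle0|DC .
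$$

The four functions therefore join outside $\Sigma$ into one function $G$. Its double discontinuity is $-\frac12\langle DCBA\rangle$, which gives the density (20).

It remains to identify $G$. Consider the identity $\sum_X(-1)^{|X|}\bar T(X)T(X^c)=0$, summed over subsets of the four operators. In $\mathcal O$, for $s_1,s_2<0$, only $AB$ survives in the list (8), and $\langle0|\bar T(CD)=-\langle0|T(CD)$. Hence

$$
\mathrm{Abs}\,F=-\tfrac12\langle T(ABCD)+\bar T(ABCD)\rangle=-\tfrac12\langle T(CD)T(AB)\rangle=G .
$$

This proves 2). With finitely many subtractions, the continued function obeys

$$
G(s_1,s_2)=\frac1{8\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{ds_1'\,ds_2'\ \langle DCBA\rangle}{(s_1'-s_1)(s_2'-s_2)}+\text{subtractions}.
\tag{22}
$$

In ref. [5] an unbounded relation was obtained for massless one-loop diagrams. For the absorptive part, eq. (22) holds with arbitrary positive masses and to all orders.

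We turn to the real parts. In the massless scalar box, with measure $d^4k/i\pi^2$, replace the propagator between the photons by a function $g(\hat s)$ of its virtuality. The density (7) is given by the three-particle cut. For $g=(-\hat s-i0)^{-a}$, Appendix D gives

$$
\rho_a=\frac{e^{i\pi a}}{\sqrt\lambda\;h^a}\,P_{a-1}(z),
\tag{23}
$$

where $P_\nu$ is the Legendre function and

$$
\lambda=(s_1+s_2-t)^2-4s_1s_2,\qquad h=\frac{s|t|}{\sqrt\lambda},\qquad z=\frac{s(s_1+s_2-t)-2s_1s_2}{s\sqrt\lambda}.
$$

Up to couplings, a chain of $n$ self-energy bubbles subtracted at $\hat s=-\mu^2$ has

$$
g=(-\hat s)^{-n-1}\ln^n\frac{\mu^2}{-\hat s-i0}.
$$

The exact density of this $(n+1)$-loop diagram is $\partial_a^n[\mu^{2(a-n-1)}\rho_a]$ at $a=n+1$. The case $n=1$ is the self-energy diagram of ref. [5]. Using $\partial_\nu P_\nu(z)|_{\nu=1}=z\ln\frac{1+z}2+z-1$, we find

$$
\rho=\frac{z}{\sqrt\lambda\,h^2}\left[\ln\frac{\mu^2(1+z)}{2h}+1-\frac1z+i\pi\right]
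\ \xrightarrow{\ s_i/s\to0\ }\ \frac{\ln(\mu^2/s)+i\pi}{s^2|t|}.
\tag{24}
$$

The real and imaginary parts carry the same power. The suppression argued in ref. [5] therefore fails for this diagram. That counting assigns the real parts to four-particle cuts, but the real part of a virtual correction already contributes on the three-particle cut.

## 6. Conclusions

At fixed center of mass angle, the double dispersion relation for real Compton scattering follows from causality and a mass gap. No complex singularity enters the cut discs (1) at any order, and these discs are the largest that work for all masses. The domain persists in the small mass expansion. The absorptive part factorizes and needs no finite contour, while a calculation of the phase must also keep the real parts.

For QCD itself, (a)–(c) are assumptions, and we have not addressed the accuracy of the operator product expansion on the contour. Our proof does not cover the relation at fixed $t$, or the annihilation channel $\gamma\gamma\to\pi\pi$, where the list (8) changes.

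## Appendix A. The flat tube lemma

We need the Malgrange–Zerner theorem [14] with explicit bounds.

Let $f$ be a distribution on a box $\prod_j(a_j,b_j)\subset\mathbb R^n$. Let $\mathcal E$ be a set of pairs $(j,\epsilon)$ in which every $j$ occurs. For each pair, suppose that $f$ is the restriction of a tempered distribution

$$
h_{j\epsilon}(w)=\int d^n\tau\, e^{iw\cdot\tau}\,\tilde h_{j\epsilon}(\tau),\qquad \mathrm{supp}\,\tilde h_{j\epsilon}\subset\{\epsilon\tau_j\ge0\},
$$

of norm at most $\mathcal N$. Put $\xi_j=\ln[(w_j-a_j)/(b_j-w_j)]$, and let $\mathbf 1_j$ be the coordinate unit vectors.

*Then $f$ continues holomorphically to the region where $\mathrm{Im}\,\xi$ is interior to the convex hull of $0$ and the points $\epsilon\pi\mathbf 1_j$, $(j,\epsilon)\in\mathcal E$.*

To prove this, define

$$
\hat g(k)=\int d^n\xi\;e^{-ik\cdot\xi-\xi\cdot\xi}\,f(w(\xi)).
$$

In the variables $w$ the test function is smooth and vanishes to all orders on the boundary of the box. We may thus replace $f$ by any $h_{j\epsilon}$, and $\hat g$ is polynomially bounded.

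By its support, $h_{j\epsilon}$ is holomorphic for $\epsilon\,\mathrm{Im}\,w_j>0$, as a distribution in the other variables. Its growth is polynomial in $|w_j|$ and $1/|\mathrm{Im}\,w_j|$ [17]. This half plane is the strip $0<\epsilon\,\mathrm{Im}\,\xi_j<\pi$.

Translate $w_j$ slightly into the half plane, shift the contour to $\mathrm{Im}\,\xi_j=\epsilon\beta$ with $\beta<\pi$, and remove the translation. The Gaussian dominates the growth at the ends of the contour. If the sides of the box have length at least $\delta\le1$, we get

$$
|\hat g(k)|\le K\mathcal N\delta^{-N}(1+|k|)^N\exp\Big(\min_v k\cdot v\Big),
\tag{A.1}
$$

where $v$ runs over $0$ and the points $\epsilon\beta\mathbf 1_j$.

Let $y$ lie inside their convex hull, at distance $d$ from its boundary. Then $\min_vk\cdot v\le k\cdot y-d|k|$. The inverse transform converges at $\mathrm{Im}\,\xi=y$ and is bounded by $K\mathcal N\delta^{-N}d^{-N}$. Multiplying by $e^{\xi\cdot\xi}$ gives the continuation, and letting $\beta\to\pi$ completes the proof.

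The half disc over $(a_j,b_j)$ is $0<\epsilon\,\mathrm{Im}\,\xi_j<\pi/2$. For $n=2$ the region therefore contains the product of two half discs. Starting from slightly larger intervals makes the bound uniform up to their arcs.

## Appendix B. The photon mass shell

We first recall a consequence of Hadamard's three-circle theorem. Let $Q\subset\mathbb C^2$ be bounded, open and convex, and let $d$ be the distance to its boundary, capped at 1. Suppose that $f$ is holomorphic, with $|f|\le Ld^{-N}$ on $Q$ and $|f|\le\tau L$ on a fixed ball $Q_0\subset Q$, where $\tau\le1$. Then, for some $\kappa,\gamma>0$,

$$
|f|\le KL\,d^{-N}\,\tau^{\kappa d^\gamma}\qquad\text{on }Q .
\tag{B.1}
$$

Indeed, join the given point to $Q_0$ by a segment. By convexity, the segment is covered by $O(1+\ln d^{-1})$ overlapping balls, with radii a small fixed fraction of their distance to the boundary. On the enlarged balls, $|f|\le KLd^{-N}$. At each step, the three-circle theorem raises the ratio of $\sup|f|$ to this bound to a fixed power in $(0,1)$. The product of these powers is at least $\kappa d^\gamma$, which gives (B.1).

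Now take $Q=Q_{\epsilon_1\epsilon_2}$ and $L=K\mathcal N\delta^{-N}$. Choose a cutoff $\chi$ on $\mathbb R^6$, equal to 1 near the origin and supported in $|r_{ia}|\le1/20$. We take it of Gevrey class 2, so that $|\partial^\alpha\chi|\le K^{|\alpha|+1}(\alpha!)^2$. Set

$$
f_k(\omega)=\int d^6r\;\chi(r)\,e^{-ik\cdot r}\,F(\omega,\delta r).
$$

Appendix A with $n=2$ gives $|f_k|\le L(1+|k|)^Nd^{-N}$ on $Q$.

On the box $\omega_i\in I_0$, $|r_{ia}|<\delta$, the four distributions (6) coincide, because $p_i^2<0$. Both half planes are then available for each of the eight coordinates. Appendix A with $n=8$ gives holomorphy for $\sum_j|\mathrm{Im}\,\xi_j|<\pi$.

For complex $|r_{ia}|\le\delta/10$, the six corresponding terms add up to less than 2. So $F$ is holomorphic and bounded by $L$ for these $r$, when $\omega$ lies in a complex neighborhood of the center of $I_0\times I_0$. This neighborhood does not depend on $\delta$. The function agrees with the one on $Q$, since their boundary values agree.

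Choose $Q_0$ in the overlap. Cauchy's estimates and about $\kappa|k|^{1/2}$ integrations by parts give $|f_k|\le KLe^{-\kappa|k|^{1/2}}$ on $Q_0$. By (B.1), after decreasing $\kappa$,

$$
|f_k|\le KL\,(1+|k|)^Nd^{-N}\exp\big(-\kappa d^\gamma|k|^{1/2}\big)\qquad\text{on }Q .
$$

The integral of this bound over $k$, against any power of $|k|$, is at most $KL$ times an inverse power of $d$. Hence $F$ is smooth in $r$ near $0$, and each derivative has distributional boundary values in $\omega$. Setting $r=0$ gives (14).

## Appendix C. The small mass expansion

We combine a Mellin transform with sector decomposition, a standard method [19]. An ultraviolet convergent scalar diagram with $n$ lines and $\ell$ loops is, up to a constant,

$$
F_m=\Gamma(\nu)\int d\alpha\;U^{-2}\,(m^2V-W)^{-\nu},\qquad \nu=n-2\ell>0 .
$$

The integral runs over the simplex, $U$ is the first Symanzik polynomial, and $V=\sum_e\mu_e^2\alpha_e$. For real photons, $UW$ is linear in $s,t,u,s_1,s_2$, each multiplied by a polynomial with nonnegative coefficients. Small photon virtualities add terms dominated by $m^2V$, so this is the restriction constructed in section 3. If $W\equiv0$, eq. (18) is trivial.

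The distribution $F_{++}$ is the boundary value from the tube where all five invariants have positive imaginary part. We work on a bounded part of this tube, and call the smallest imaginary part $\varepsilon$. Insert

$$
\Gamma(\nu)(m^2V-W)^{-\nu}=\int\frac{d\zeta}{2\pi i}\,\Gamma(-\zeta)\Gamma(\nu+\zeta)\,(m^2V)^\zeta(-W)^{-\nu-\zeta},
$$

with $\mathrm{Re}\,\zeta$ slightly above $-\nu$, where the $\alpha$ integral converges.

The simplex splits into finitely many sectors, each parametrized by a cube. In each sector $U$, $V$ and the sum of the five polynomials become monomials times strictly positive smooth functions [19]. Then $W$ is a monomial times a smooth function whose imaginary part is at least $\kappa\varepsilon$.

Integration by parts continues each sector integral meromorphically in $\zeta$, with a discrete set of real poles. On vertical lines avoiding the poles, it is bounded by $e^{(\pi-\kappa\varepsilon)|\mathrm{Im}\,\zeta|}$ times a polynomial in $|\zeta|$ and $1/\varepsilon$. The gamma functions supply $e^{-\pi|\mathrm{Im}\,\zeta|}$, up to a power.

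We can therefore move the contour to the right. This gives (18), with coefficients $O(\varepsilon^{-N})$ and remainder $O(m^{2\mathrm{Re}\,\zeta}\varepsilon^{-N})$. These bounds allow the limit $\varepsilon\to0$ in the sense of distributions. The map from $(P,\omega_1,\omega_2)$ to $(s,t,s_1,s_2)$ is a submersion in our region, so the expansion also holds in the variables of section 4.

## Appendix D. The three-particle cut

For $0<s_i<s$, the spectator momentum obeys $k^2=0$ and $2k\cdot p_i=s_i$. Hence

$$
k=\frac{s_2(s_2-s_1-t)}\lambda\,p_1+\frac{s_1(s_1-s_2-t)}\lambda\,p_2+k_\perp,\qquad |k_\perp|^2=-\frac{t\,s_1s_2}\lambda .
$$

Only the azimuth $\phi$ of $k_\perp$ remains free, and

$$
\rho=\frac2\pi\int d^4k\,\delta_+(k^2)\,\delta_+((p_1-k)^2)\,\delta_+((p_2-k)^2)\,g(\hat s)
=\frac1{\sqrt\lambda}\int_0^{2\pi}\frac{d\phi}{2\pi}\,g(\hat s).
$$

Using $2P\cdot p_i=s+s_i$ and $|P_\perp|^2=-t(s_1s_2-su)/\lambda$, we find

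$$
\hat s=s-2P\cdot k=h\left(z+\sqrt{z^2-1}\,\cos\phi\right),\qquad z^2-1=\frac{4s_1s_2(s_1s_2-su)}{s^2\lambda}.
$$

Here $z>0$, and eq. (4) gives $s_1s_2-su=c^2(s-s_1)(s-s_2)>0$. Thus $z>1$, and $\hat s>0$ on the whole cut. Laplace's integral

$$
\int_0^{2\pi}\frac{d\phi}{2\pi}\left(z+\sqrt{z^2-1}\,\cos\phi\right)^{-a}=P_{a-1}(z)
$$

then gives (23).
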